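\documentclass[reqno,11pt,oneside]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[left=1.25in,right=1.25in,top=1in,bottom=1.25in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\V}{\mathcal V}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\Lip}{\operatorname{Lip}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{On the two-dimensional Vlasov--Poisson system\\
for a multi-component plasma:\\
Dispersion of large solutions and decay of the field energy}
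\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Vlasov--Poisson system in the whole plane for a plasma with any number of particle species. In three dimensions, a monotonicity formula of Illner, Rein and Perthame shows that all solutions disperse. In the plane the formula is critical, and the potential energy drops out of its dissipation term. We prove that, nevertheless, every classical solution with compactly supported data disperses: the kinetic energy relative to the free expansion tends to zero, and so do the spatial densities and the electric field. If the plasma is neutral, we further show that the field energy decays like a universal power of $1/\ln t$ and that the velocity distribution becomes neutral. Neither smallness nor symmetry is assumed. The proof combines an energy functional and a Casimir bound with local virial estimates on all length scales.
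\end{abstract}

\setlength\parindent{0ex}
\setlength\parskip{1ex}

\section{Introduction}

A plasma that is not held together by an external field is expected to fly apart. For a cloud of charged particles in three dimensions, this is a classical theorem. For a long plasma column, the natural model is two-dimensional and the Coulomb potential is logarithmic. Separating opposite charges then costs an unbounded amount of energy, and it is less clear what happens to the energy that is stored in the electric field.

We study this question for the system
\begin{subequations}\label{VP}
\begin{alignat}{2}
&\partial_t f_i+v\cdot\partial_x f_i+\frac{e_i}{m_i}E\cdot\partial_v f_i=0
&&\quad\text{on }[0,\infty[\times\R^2\times\R^2,\\
&E(t,x)=\int_{\R^2}\frac{x-y}{|x-y|^2}\,\rho(t,y)\dd y
&&\quad\text{on }[0,\infty[\times\R^2,\\
&\rho_i=\int_{\R^2}f_i\dd v,\quad \rho=\sum_{i}e_i\rho_i
&&\quad\text{on }[0,\infty[\times\R^2,\\
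&f_i(0)=\mathring f_i&&\quad\text{on }\R^2\times\R^2 .
\end{alignat}
\end{subequations}
Here $f_i\ge0$, $i=1,\dots,N$, is the distribution function of particles with mass $m_i>0$ and charge $e_i\neq0$. The data $\mathring f_i\in C^1_c(\R^4)$ are non-negative and not all zero. They launch a unique global classical solution, which has compact support at each time and is constant along characteristics; see \cite{UO} and also \cite[Theorem~3.1]{KW}. The word \emph{solution} always refers to such a solution. The total charge $Q=\int\rho\dd x$ is conserved, and the plasma is called \emph{neutral} if $Q=0$.

The two quantities of interest are
\[
\K=\sum_i m_i\iint\Big|v-\frac{x}{1+t}\Big|^2f_i\dd v\dd x,
\qquad
W=-\frac12\iint\ln|x-y|\,\rho(x)\rho(y)\dd y\dd x .
\]
We call $\K$ the \emph{thermal energy}. It measures the deviation of the velocities from a free expansion. The quantity $W$ is the potential energy, and $W=\frac1{4\pi}\norm{E}_2^2$ if $Q=0$. With $s=\ln(1+t)$, the analogous quantities in three dimensions satisfy $\frac{\mathrm d}{\mathrm ds}(\frac12\K+W)=-\K-W$, so that both decay like $1/t$. In the plane, the identity for a neutral plasma reads
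\begin{equation}\label{critical}
\frac{\mathrm d}{\mathrm ds}\Big(\frac12\K+W\Big)=-\K .
\end{equation}
It does not exclude that $W$ stays bounded away from zero, nor that $\K$ returns to a fixed positive level again and again.

In this paper we exclude both possibilities. For every solution, whatever its total charge, we prove that
\[
\K(t)\to0,\qquad \norm{\rho_i(t)}_2\to0,\qquad \norm{E(t)}_p\to0\quad(2<p<\infty)
\]
as $t\to\infty$. For every neutral solution, we prove that
\[
\K(t)+\norm{E(t)}_2^2\le C\big(\ln(2+t)\big)^{-\gamma},
\]
where $\gamma>0$ is an absolute constant.

Our starting point is the way in which Knopf and Weber \cite{KW} handle the logarithmic energy in their proofs of global existence and of energy-Casimir stability. They use that neutral charge distributions have non-negative energy, and that the conserved Casimir $\norm{f}_\infty$ reduces the singularity of the kernel to a logarithmic loss. We apply these two facts scale by scale. The potential energy is a superposition of non-negative contributions of all length scales, and the Casimir bound leaves only $O(s)$ dyadic scales on which it can be stored. We then show that, on time average and up to errors with a small sum, each scale carries at most a constant times $\K$. This gives $W\lesssim s\K$ on average. Since $1/s$ just fails to be integrable, \eqref{critical} then forces decay. For this to work, the estimate per scale has to be linear in $\K$. We obtain it from a virial argument for isolated charged clusters, together with a packing estimate for all other configurations.

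\paragraph{Comparison to related results in the literature.}
The three-dimensional decay estimates are due to Illner and Rein \cite{IR} and Perthame \cite{Pe}. Small solutions had been treated by Bardos and Degond \cite{BD}, and Wang \cite{Wa} recently bounded the velocity support of large repulsive solutions uniformly in time. In one dimension, decay for two-component plasmas was studied by Glassey, Pankavich and Schaeffer \cite{GPS}.

For the plane, the work closest to ours is that of Dolbeault and Rein \cite{DR}. They use time-dependent rescalings to construct a Lyapunov functional for a single species, which provides bounds and time-integrated decay estimates. Section~\ref{sec:exp} adapts their computation to several species. Ben-Artzi, Morisse and Pankavich \cite{BMP} obtain sharp growth rates of the support and pointwise decay for one species, assuming radial symmetry and angular momenta bounded away from zero. Small perturbations of a homogeneous background are treated in \cite{IN}, and small solutions with screened interaction in \cite{IRW}. The latter paper also points out how little is known about the unscreened planar problem. To our knowledge, neither the limit $\K\to0$ for general data nor the decay of the field energy of neutral plasmas in the plane has been established in the literature.

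Several of our tools have well-known models. The decomposition of the energy into scales is of the type introduced by Fefferman and de la Llave \cite{FL}. The symmetrized form of the force goes back to Delort \cite{De} and Schochet \cite{Sch}. The test field in Lemma~\ref{lem:single} expresses that the squared complex field of a static charge distribution is holomorphic, a fact familiar from Ginzburg--Landau theory \cite{SS}.

\paragraph{Structure of this paper.}
Section~\ref{sec:prel} contains the decomposition of the potential energy and the packing estimate. In Section~\ref{sec:exp} we pass to expanding coordinates and derive the energy and virial estimates. In Section~\ref{sec:charge}, which is the core of the paper, the potential energy on small scales is bounded by the thermal energy. The main results are Theorem~\ref{thm:neutral} and Theorem~\ref{thm:general} in Section~\ref{sec:main}.

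\section{Preliminaries}\label{sec:prel}

Put $M=\sum_i m_i\|\mathring f_i\|_1$ and $\kappa_0=\max_i|e_i|/m_i$. Dividing the masses by $M$, the charges by $\kappa_0M$, and positions and velocities by $\kappa_0\sqrt M$, while keeping the time and the numbers of particles, we obtain a system of the same form. We may therefore assume that
\begin{equation}\label{normal}
\sum_i m_i\|\mathring f_i\|_1=1,\qquad |e_i|\le m_i .
\end{equation}
We write $B(x,r)$ for a ball in $\R^2$ and $B_r=B(0,r)$. We fix a smooth radial function $\chi$ with support in $B_1$ such that $0\le\chi\le1$ and $\chi=1$ on $B_{1/2}$. The letters $c$ and $C$ denote positive absolute constants, whereas $C_f$ may depend on the solution.

The Casimir bound enters through the following standard estimate.

\begin{lemma}\label{lem:cas}
Every solution satisfies $\norm{\rho_i(t)}_2^2\le C_f\,\K(t)$ for all $t\ge0$.
\end{lemma}

\begin{proof}
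For any $R>0$ we have $\rho_i\le\pi R^2\|\mathring f_i\|_\infty+R^{-2}\int|v-\frac x{1+t}|^2f_i\dd v$. Optimize in $R$, square, and integrate with respect to $x$.
\end{proof}

In the rest of this section, $n$ and $\varrho$ are continuous, compactly supported functions on $\R^2$ with $|\varrho|\le n$ and $\int n=1$. They stand for a mass density and a charge density. We write $n(Y)=\int_Yn$ and $Q=\int\varrho$, and we let $W(\varrho)$ be the potential energy of $\varrho$. The charge near $x$ on the scale $\ell>0$ is
\[
q(x,\ell)=\int\chi\Big(\frac{x-y}\ell\Big)\varrho(y)\dd y,
\qquad\text{so that}\quad |q(x,\ell)|\le n\big(B(x,\ell)\big)\le1 .
\]
With the measure $\mathrm d\nu=\ell^{-3}\dd x\dd\ell$, the \emph{energy on scales below $L$} is
\[
W_L(\varrho)=\frac1{2\norm\chi_2^2}\int_{\{\ell\le L\}}q(x,\ell)^2\dd\nu\ \ge0 .
\]
By Fubini's theorem and Chebyshev's inequality, for all $\ell,\theta>0$,
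\begin{equation}\label{perscale}
\int q(x,\ell)^2\dd x\le\pi\ell^2\sup_x|q(x,\ell)|,
\qquad
\big|\{x\mid n(B(x,\ell))\ge\theta\}\big|\le\frac{\pi\ell^2}\theta .
\end{equation}

\begin{lemma}\label{lem:split}
There is a function $k\in C^1(\R^2)$ with bounded and Lipschitz continuous gradient such that, for all $L>0$,
\begin{equation}\label{split}
W=W_L+\widetilde W_L-\frac{Q^2}2\ln L,
\qquad
\widetilde W_L=\iint k\Big(\frac{x-y}L\Big)\varrho(x)\varrho(y)\dd y\dd x .
\end{equation}
Moreover, with $I=\int|x|^2n\dd x$, the following holds.
\begin{enumerate}[label=$\mathrm{(\alph*)}$]
\item $|\widetilde W_L|\le C(1+I/L^2)$.
\item If $Q=0$, then $|\widetilde W_L|\le CI/L^2$. In particular, $W\ge0$.
\item $W_L\le CL^2\norm\varrho_2^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Theta=\chi*\chi$, so that $\Theta(0)=\norm\chi_2^2$. Expanding the square shows that $W_L$ is the quadratic form with kernel $k_0((x-y)/L)$, where
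\[
k_0(x)=\frac1{2\Theta(0)}\int_0^1\Theta\Big(\frac x\ell\Big)\frac{\mathrm d\ell}\ell .
\]
Hence \eqref{split} holds with $k=-\frac12\ln|\cdot|-k_0$. We have
\[
\nabla k(x)=\frac{\Theta(x)-\Theta(0)}{2\Theta(0)}\,\frac x{|x|^2},
\]
which is bounded and Lipschitz continuous because $\Theta$ is smooth, radial and compactly supported. Assertion (a) follows from $|k(x)|\le C(1+|x|^2)$. If $Q=0$, we may replace $k(x-y)$ by $k(x-y)-k(x)-k(-y)+k(0)=O(|x||y|)$. This gives the bound in (b), and $W\ge0$ follows by letting $L\to\infty$. Finally, (c) follows from Young's inequality $\norm{q(\cdot,\ell)}_2\le\pi\ell^2\norm\varrho_2$.
\end{proof}

Next we single out the places where the mass forms a small core that is surrounded by a wide and almost empty annulus.

\begin{definition}\label{def:iso}
Let $0<\theta\le\frac14$ and $\Lambda=\theta^{-2}$. A pair $(x,\ell)$ is called \emph{$\theta$-isolated} if there is a point $y$ with $|y-x|\le2\ell$ and
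\begin{equation}\label{iso}
n\big(B(y,\Lambda\ell)\setminus B(y,\ell/\Lambda)\big)\le\theta^{3/2}.
\end{equation}
We call $y$ a \emph{center} and $B(y,\ell/\Lambda)$ its \emph{core}.
\end{definition}

The $\theta$-isolated pairs form a closed subset of $\R^2\times\,]0,\infty[$. The following estimate does not depend on how many scales are occupied by $n$.

\begin{lemma}[Packing estimate]\label{lem:pack}
Let $\mathcal N_\theta$ be the set of all pairs $(x,\ell)$ with $n(B(x,\ell))\ge\theta$ that are not $\theta$-isolated. Then
\[
\nu(\mathcal N_\theta)\le C\theta^{-3/2}\ln^2(1/\theta).
\]
\end{lemma}

\begin{proof}
Put $\phi(y,r)=\theta+n(B(y,r))$ and let $(x,\ell)\in\mathcal N_\theta$. The numbers $n_j=n(B(x,\ell+j\ell/\Lambda))$ lie between $\theta$ and $1$. Thus $n_{j+1}\le2n_j$ for some integer $0\le j\le\log_2(1/\theta)\le\Lambda$. For $y\in B(x,\ell+j\ell/\Lambda)$ we then have $\phi(y,\ell/\Lambda)\le3n_j$, and so
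\[
\int_{B(x,2\ell)}\frac{n(y)}{\phi(y,\ell/\Lambda)}\dd y\ge\frac13 .
\]
For every $y\in B(x,2\ell)$, condition \eqref{iso} fails. Since $\ln(1+r)\ge r/2$ for $0\le r\le1$, we infer that
\[
\psi(y,\ell):=\ln\frac{\phi(y,\Lambda\ell)}{\phi(y,\ell/\Lambda)}\ge\frac{\theta^{3/2}}{2\phi(y,\ell/\Lambda)} .
\]
Therefore $1\le6\theta^{-3/2}\int_{B(x,2\ell)}\psi(y,\ell)n(y)\dd y$ on $\mathcal N_\theta$. Since $\psi\ge0$ everywhere, integration with respect to $\nu$ yields
\[
\nu(\mathcal N_\theta)\le24\pi\,\theta^{-3/2}\int n(y)\int_0^\infty\psi(y,\ell)\frac{\mathrm d\ell}\ell\dd y .
\]
The function $\ln\phi(y,\cdot)$ increases from $\ln\theta$ to $\ln(1+\theta)$. Hence the inner integral telescopes and equals $2\ln\Lambda\,\ln(1+1/\theta)$.
\end{proof}

\section{Energy and virial estimates in expanding coordinates}\label{sec:exp}

We label the particles by their species and their initial state. On the set $\Omega$ of labels, let $\mu$ be the measure that equals $m_i\mathring f_i\dd v\dd x$ on the $i$-th copy of $\R^4$, and let $\kappa=e_i/m_i$ on that copy. By \eqref{normal}, $\mu$ is a probability measure and $|\kappa|\le1$. For a map $y\colon\Omega\to\R^2$, we denote by $n[y]$ and $\varrho[y]$ the images of $\mu$ and $\kappa\mu$ under $y$, and by $F[y]=\frac x{|x|^2}*\varrho[y]$ the corresponding field. We also write $W[y]=W(\varrho[y])$, and likewise for $W_L$ and $\widetilde W_L$. For $\lambda>0$ we have
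\begin{equation}\label{scaling}
F[\lambda y](\lambda y)=\frac1\lambda F[y](y),\quad
W[\lambda y]=W[y]-\frac{Q^2}2\ln\lambda,\quad
W_{\lambda L}[\lambda y]=W_L[y].
\end{equation}
All maps $y$ below are multiples of the position $X(t)$ of the characteristics. Thus $n[y]$ and $\varrho[y]$ are continuous, compactly supported functions to which Section~\ref{sec:prel} applies.

\subsection{The energy functional}

Let $s=\ln(1+t)$, $\xi=X/(1+t)$ and $\eta=\dot X-\xi$. A prime denotes the derivative with respect to $s$. The characteristic system $\ddot X=\kappa F[X](X)$ becomes
\begin{equation}\label{friction}
\xi'=\eta,\qquad\eta'=-\eta+\kappa F[\xi](\xi).
\end{equation}
Regarding all quantities as functions of $s$, we have $\K=\int|\eta|^2\dd\mu$, and we put
\[
\LL=\frac12\K+W[\xi],\qquad I=\int|\xi|^2\dd\mu .
\]
A charged plasma expands slightly faster than linearly. To account for this, we define
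\[
\widetilde\K=\K\quad\text{if }Q=0,\qquad
\widetilde\K=\int\Big|\eta-\frac\xi{2s}\Big|^2\dd\mu\quad\text{if }Q\neq0 .
\]

\begin{lemma}\label{lem:energy}
Every solution has the following properties.
\begin{enumerate}[label=$\mathrm{(\alph*)}$]
\item $\LL'=-\K$.
\item $I(s)\le C_f(1+s)$ and $\K(s)+\int_0^s\K\le C_f\ln(2+s)$. If $Q=0$, then $\LL\ge0$ and $I\le C_f$.
\item $\int_1^\infty\widetilde\K\dd s<\infty$, and $\LL(s)+\frac{Q^2}4\ln s$ has a finite limit as $s\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assertion (a) follows from \eqref{friction} and $W[\xi]'=-\int\kappa\,\eta\cdot F[\xi](\xi)\dd\mu$. By symmetrization, $\int\kappa\,\xi\cdot F[\xi](\xi)\dd\mu=Q^2/2$, and hence
\begin{equation}\label{virial}
I''+I'=2\K+Q^2 .
\end{equation}
Since $I'+I+\K=\int|\xi+\eta|^2\dd\mu$, we obtain from (a) and \eqref{virial} that
\[
\int|\xi+\eta|^2\dd\mu\le Q^2s+C_f-2W[\xi],\qquad
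\K+2\int_0^s\K=2\LL(0)-2W[\xi].
\]
In particular, $I\le2Q^2s+C_f-8W[\xi]$. If $Q=0$, then $W[\xi]\ge0$ by Lemma~\ref{lem:split}(b), and all assertions follow.

Let $Q\ne0$. By Lemma~\ref{lem:split}(a), there is $C_1\ge1$ with
\[
-W[\xi]\le\frac{Q^2}2\ln L+C_1\Big(1+\frac I{L^2}\Big)\qquad\text{for all }L>0.
\]
We choose $L^2=16C_1(1+s)$. Then the term containing $I$ can be absorbed, and $I\le C_f(1+s)$. It follows that $-W[\xi]\le\frac{Q^2}4\ln(1+s)+C_f$, which gives (b) and, more precisely,
\begin{equation}\label{intK}
\int_0^s\K\le\frac{Q^2}4\ln(1+s)+C_f .
\end{equation}
Integrating \eqref{virial} once, we get $I'+I=Q^2s+O(\ln(2+s))$, and therefore $I=Q^2s+O(\ln(2+s))$. Expanding the square shows that
\[
\widetilde\K=\K-\Big(\frac I{2s}\Big)'-\frac I{4s^2}.
\]
Thus $\int_1^s\widetilde\K$ and $\int_1^s\K-\frac{Q^2}4\ln s$ differ by a function with a finite limit. The first of these two expressions is non-decreasing, and the second is bounded above by \eqref{intK}. Hence both converge, and (c) follows from (a).
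\end{proof}

\subsection{The localized virial inequality}

Let $S\ge2$. For $s\in[S,3S]$ we put
\[
a(s)=1\ \text{ if }Q=0,\qquad a(s)=\sqrt{s/S}\ \text{ if }Q\ne0,\qquad z=\frac\xi a,\qquad u=z' .
\]
By \eqref{friction} and \eqref{scaling},
\begin{equation}\label{zsys}
u'=-\beta u+\alpha\,\kappa F[z](z)+g,
\end{equation}
where $\alpha=a^{-2}\in[\frac13,1]$, $\beta=1+2a'/a\in[1,2]$ and $g=-a^{-1}(a''+a')z$. We further introduce
\[
U(s)=\int|u|^2\dd\mu,\qquad
U_\tau(s)=\frac1\tau\int_s^{s+\tau}U,\qquad
G=\sup_{[S,3S]}\norm g_{L^2(\mu)} .
\]
Since $U\le\widetilde\K$, Lemma~\ref{lem:energy} yields
\begin{equation}\label{eps}
\int_S^{3S}U\le\varepsilon(S):=\int_S^{3S}\widetilde\K\le C_f,\qquad
\lim_{S\to\infty}\varepsilon(S)=0,\qquad G^2\le\frac{C_f}S .
\end{equation}
From now on, $n$, $\varrho$, $q$ and the notion of isolation refer to $z(s)$. For a vector field $b\in C^1_b(\R^2;\R^2)$, let
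\[
H_b(x,y)=\frac{(b(x)-b(y))\cdot(x-y)}{|x-y|^2},\qquad
\V_b=\frac12\iint H_b(x,y)\varrho(x)\varrho(y)\dd y\dd x .
\]

\begin{lemma}\label{lem:virial}
Let $s\in[S,2S]$ and $0<\tau\le1$. If $\V_b\ge P\ge0$ on $[s,s+\tau]$, then
\[
P\le\frac C\tau\int_s^{s+\tau}\!\!\int\Big(\frac{|b(z)||u|}\tau+|Db(z)||u|^2+|b(z)||g|\Big)\dd\mu\dd\sigma .
\]
\end{lemma}

\begin{proof}
By symmetrization, $\int\kappa\,b(z)\cdot F[z](z)\dd\mu=\V_b$. Hence \eqref{zsys} gives
\[
\alpha\V_b=\Big(\frac{\mathrm d}{\mathrm d\sigma}+\beta\Big)\int b(z)\cdot u\dd\mu-\int u\cdot Db(z)u\dd\mu-\int b(z)\cdot g\dd\mu .
\]
Multiply by $\sin^2(\pi(\sigma-s)/\tau)$ and integrate by parts over $[s,s+\tau]$.
\end{proof}

\section{Control of the potential energy by the thermal energy}\label{sec:charge}

We show in two ways that a concentration of charge sets the plasma in motion. The first estimate holds without any assumption but is far from linear. The second one is linear but requires isolation. Throughout this section, $s\in[S,2S]$.

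\subsection{The charge in a single ball}

\begin{lemma}\label{lem:single}
Let $\ell>0$ and $\tau=\min\{\ell,1\}$. Then, at time $s$,
\[
\sup_x|q(x,\ell)|^{22}\le C\max\{1,\ell^2\}\big(U_\tau(s)+G^2\big).
\]
\end{lemma}

\begin{proof}
Let $\theta=|q(x_0,\ell)|\in\,]0,1]$. In Steps 1 and 2 we measure lengths in units of $\ell$. In these units, the displacement of the particles satisfies
\[
d:=\sup_{\sigma\in[s,s+\tau]}\norm{z(\sigma)-z(s)}_{L^2(\mu)}\le\frac\tau\ell\,U_\tau(s)^{1/2}\le U_\tau(s)^{1/2}.
\]

\textit{Step 1: A point with strong field and little mass nearby.}
Let $F=F[z(s)]$. Since $\operatorname{div}F=2\pi\varrho$, we have $\theta\le C\int_{B(x_0,1)}|F|$. Moreover, $\int_Y|F|\le2\sqrt{\pi|Y|}$ for every measurable set $Y$, because $\norm\varrho_1\le1$. Thus, if $c_0$ is small, the set $\{x\in B(x_0,1)\mid|F(x)|\ge c_0\theta\}$ has measure at least $c\theta^2$. By the Hardy--Littlewood maximal inequality \cite[Chapter~I]{St}, this set contains a point, which we take as the origin, such that
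\[
n(B_R)\le DR^2\quad\text{for all }R>0,\qquad\text{where } D=C\theta^{-2}\ge1 .
\]
Consequently, at time $s$,
\begin{equation}\label{maxbounds}
\int_{B_r}\frac{n(y)}{|y|}\dd y\le2Dr\quad\text{for all }r>0,\qquad\int\frac{n(y)}{|y|}\dd y\le2\sqrt D .
\end{equation}

\textit{Step 2: The test field.}
We identify $\R^2$ with $\mathbb C$. For $r=c_1\theta^5$ with a small constant $c_1$, let
\[
h(y)=\frac{1-\chi(y/r)}y,\qquad w(y)=\min\Big\{1,\frac r{|y|}\Big\},\qquad\Gamma(\sigma)=\int h\,\varrho(\sigma)\dd y .
\]
Then $|h|\le2w/r$ and $|Dh|\le Cr^{-2}$. Since $|F(0)|=|\int y^{-1}\varrho(s)\dd y|$, we infer from \eqref{maxbounds} that $|\Gamma(s)|\ge c_0\theta-2Dr\ge c_0\theta/2$. We choose $\omega\in\mathbb C$ with $\omega\Gamma(s)^2=-|\Gamma(s)|^2$ and put $b=\omega r^2h$.

We have $H_b(x,y)=\Re\frac{b(x)-b(y)}{x-y}$. If $|x|,|y|\ge r$, this equals $-\Re(\omega r^2h(x)h(y))$. If $|x|<r$, both expressions are bounded by $Cw(y)$, and similarly if $|y|<r$. At any time we therefore have
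\begin{equation}\label{Vsingle}
\V_b\ge-\frac{r^2}2\Re\big(\omega\Gamma^2\big)-C\,n(B_r)\int w\,n\dd y .
\end{equation}
Suppose that $d\le c_2\theta r^2$ with a small constant $c_2$. For $\sigma\in[s,s+\tau]$ we then get $|\Gamma(\sigma)-\Gamma(s)|\le Cd/r^2\le|\Gamma(s)|/5$, and so $-\Re(\omega\Gamma(\sigma)^2)\ge|\Gamma(s)|^2/2$. Furthermore, by Chebyshev's inequality and \eqref{maxbounds}, at time $\sigma$,
\[
n(B_r)\le4Dr^2+\frac{d^2}{r^2}\le5Dr^2,\qquad
\int w\,n\dd y\le2r\sqrt D+\frac dr\le3r\sqrt D .
\]
If $c_1$ is small enough, \eqref{Vsingle} now yields
\[
\V_b\ge c\theta^2r^2-CD^{3/2}r^3\ge c\theta^2r^2\qquad\text{on }[s,s+\tau].
\]

\textit{Step 3: Conclusion.}
If $d>c_2\theta r^2$, then $U_\tau(s)\ge c\theta^{22}$. Otherwise we return to the original units and use the field $\ell\,b(\cdot/\ell)$. It has the same value of $\V_b$, is bounded by $Cr\ell$, and has a gradient bounded by $C$. Lemma~\ref{lem:virial} gives
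\[
\theta^2r^2\le Cr\max\{1,\ell\}\big(U_\tau(s)^{1/2}+G\big)+CU_\tau(s).
\]
Since $r=c_1\theta^5$ and $\theta\le1$, the assertion follows in this case, too.
\end{proof}

\subsection{Isolated clusters}

An isolated core may contain far more mass than charge, and its inner structure is unknown. However, its virial only depends on its total charge. This is the reason for the next estimate.

\begin{lemma}\label{lem:cluster}
There are absolute constants $\theta_0,G_0>0$ with the following property. Let $G\le G_0$, $0<\tau\le\theta\le\theta_0$ and $\ell=\tau\theta^{1/4}$. Suppose that, at time $s$, the pair $(x,\ell)$ is $\theta$-isolated with center $y$, and $|q(x,\ell)|\ge\theta$. Then the core has mass at least $\theta/2$, and with $R=\Lambda\ell/3$,
\[
J:=\frac1\tau\int_s^{s+\tau}\!\!\int_{\{|z-y|\le R\}}|u|^2\dd\mu\dd\sigma\ge c\,\theta^2 .
\]
\end{lemma}

\begin{proof}
Without loss of generality, $y=0$. Let $q_0$ be the charge of the core at time $s$. By \eqref{iso},
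\[
|q(x,\ell)-\chi(x/\ell)q_0|\le C\Lambda^{-1}+\theta^{3/2}.
\]
Hence $|q_0|\ge3\theta/4$ if $\theta_0$ is small, which proves the first claim. For the second one, we may assume that $J\le\theta^2$.

\textit{Step 1: The cluster stays isolated.}
If $\psi$ is Lipschitz continuous and constant outside $B_R$, then for all $\sigma\in[s,s+\tau]$,
\begin{equation}\label{move}
\norm{\psi(z(\sigma))-\psi(z(s))}_{L^2(\mu)}\le\Lip(\psi)\,\tau J^{1/2}\le\Lip(\psi)\,\ell\theta^{3/4}.
\end{equation}
Let $w(x)=\min\{1,\ell/|x|\}$. We first take for $\psi$ the continuous radial function that vanishes on $B_{\ell/16}$, is affine in $|x|$ up to $|x|=\ell/8$, equals $\sqrt w$ for $\ell/8\le|x|\le R$, and is constant outside $B_R$. Then $\Lip(\psi)\le16/\ell$, and \eqref{iso} gives $\|\psi(z(s))\|_{L^2(\mu)}^2\le\theta^{3/2}+\ell/R\le C\theta^{3/2}$. Thus, by \eqref{move},
\begin{equation}\label{outer}
m(\sigma):=\int_{\{|x|\ge\ell/8\}}w\,n(\sigma)\dd x\le C\theta^{3/2}.
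\end{equation}
Next we take $\psi=b$, where $b(x)=x\chi(x/\ell)$. Since $\|b(z(s))\|_{L^2(\mu)}\le\ell/\Lambda+\ell\theta^{3/4}$ and $\Lip(b)\le C$, we obtain
\begin{equation}\label{inner}
\norm{b(z(\sigma))}_{L^2(\mu)}\le C\ell\theta^{3/4}=C\tau\theta .
\end{equation}
Finally, let $\varrho_1=\chi(4\,\cdot/\ell)\varrho$, $\varrho_2=\varrho-\varrho_1$ and $q_1=\int\varrho_1$. The gradient of this cut-off is supported in $\{\ell/8\le|x|\le\ell/4\}$, where $w=1$. By the Cauchy--Schwarz inequality and \eqref{outer},
\[
|q_1(\sigma)-q_1(s)|\le\frac C\ell\,\theta^{3/4}\,\tau J^{1/2}\le C\theta^{3/2}.
\]
As $|q_1(s)-q_0|\le\theta^{3/2}$, we conclude that $|q_1|\ge\theta/2$ on $[s,s+\tau]$.

\textit{Step 2: Lower estimate on the virial.}
The kernel $H_b$ equals $1$ on $B_{\ell/2}\times B_{\ell/2}$ and vanishes if both points lie outside $B_\ell$. It satisfies
\[
|H_b(x,x')|\le Cw(x)w(x'),\qquad
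|H_b(x,x')-H_b(0,x')|\le C\frac{|x|}\ell w(x')\quad\text{if }|x|\le\frac\ell4 .
\]
Indeed, the last difference vanishes for $|x'|\le\ell/2$, and for $|x'|>\ell/2$ we have $|\partial_xH_b|\le C/|x'|$ on $B_{\ell/4}$. We insert $\varrho=\varrho_1+\varrho_2$ into $\V_b$. Since $\int w|\varrho_2|\le m$, and $\int|x||\varrho_1|\le C\ell\theta^{3/4}$ by \eqref{inner}, we find that
\[
\V_b\ge\frac12q_1^2-C\big(|q_1|+\theta^{3/4}\big)m-Cm^2
\ge\frac12q_1^2-C|q_1|\theta^{3/2}-C\theta^{9/4}\ge\frac{\theta^2}{10}
\]
on $[s,s+\tau]$, provided that $\theta_0$ is small.

\textit{Step 3: Conclusion.}
The field $b$ is supported in $B_R$. Lemma~\ref{lem:virial}, \eqref{inner} and $\tau\le\theta$ therefore yield
\[
\theta^2\le C\big(\theta J^{1/2}+J+\theta^2G\big).
\]
If $G_0$ is small, the last term is absorbed, and $J\ge c\theta^2$.
\end{proof}

We now add up all clusters that belong to the same time scale $\tau$. In the following, $\theta$ runs through the dyadic numbers $2^{-j}$.

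\begin{lemma}\label{lem:vitali}
Let $G\le G_0$ and $\tau>0$. For $\tau\le\theta\le\theta_0$, put $\ell_\theta=\tau\theta^{1/4}$, and let $Y_\theta$ be the set of all $x$ such that, at time $s$, $|q(x,\ell_\theta)|\ge\theta$ and $(x,\ell_\theta)$ is $\theta$-isolated. Then
\[
\sum_{\tau\le\theta\le\theta_0}\theta^2\,\frac{|Y_\theta|}{\ell_\theta^2}\le CU_\tau(s).
\]
\end{lemma}

\begin{proof}
To each $x\in Y_\theta$ we assign a center $y$ and the ball $B(y,R_\theta)$, where $R_\theta=\frac13\theta^{-2}\ell_\theta=\frac13\tau\theta^{-7/4}$. Going through the values of $\theta$ in decreasing order, we select at each stage a maximal family of such balls that are disjoint from each other and from all balls selected before. Each ball has mass at least $\tau/2$, so that we end up with finitely many balls $B(y_j,R_{\theta_j})$. By Lemma~\ref{lem:cluster},
\begin{equation}\label{sumtheta}
\sum_j\theta_j^2\le CU_\tau(s).
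\end{equation}
Let $x\in Y_\theta$ have the center $y$. Then $B(y,R_\theta)$ meets a selected ball with $\theta_j\ge\theta$. Since $R_{\theta_j}\le R_\theta$, the core of $y_j$ lies in $B(y,3R_\theta)$, which is the outer ball in \eqref{iso}. This core has mass at least $\theta_j/2>\theta^{3/2}$, and so it must meet the core of $y$. It follows that $|y-y_j|\le2\ell_{\theta_j}$ and $|x-y_j|\le4\ell_{\theta_j}$. Hence
\[
\sum_\theta\theta^2\frac{|Y_\theta|}{\ell_\theta^2}
\le16\pi\sum_\theta\theta^2\sum_{\theta_j\ge\theta}\Big(\frac{\theta_j}\theta\Big)^{1/2}
\le C\sum_j\theta_j^2,
\]
and \eqref{sumtheta} completes the proof.
\end{proof}

\subsection{Summation over all scales}

\begin{proposition}\label{prop:key}
There is an absolute constant $C_*$ such that, for every solution, all sufficiently large $S$ and all $L\ge1$,
\[
\frac1S\int_S^{2S}W_L[z(s)]\dd s\le C_*\,\varepsilon(S)+C_fS^{-1/100}+C_f\Big(\frac{L^2}S\Big)^{1/22}.
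\]
\end{proposition}

\begin{proof}
By \eqref{eps}, we may assume that $G\le G_0$ and $G^2\le S^{-1/2}$.

\textit{Step 1: Scales between $1$ and $L$.}
From \eqref{perscale} and Lemma~\ref{lem:single} we get
\[
W_L-W_1\le C\int_1^L\big(\ell^2(U_1(s)+G^2)\big)^{1/22}\frac{\mathrm d\ell}\ell\le C\big(L^2(U_1(s)+G^2)\big)^{1/22}.
\]
By Jensen's inequality and \eqref{eps}, the mean of the right-hand side over $[S,2S]$ is at most $C_f(L^2/S)^{1/22}$. It remains to estimate $W_1$.

\textit{Step 2: Scales below $e^{-4S}$.}
Lemma~\ref{lem:cas} and Lemma~\ref{lem:energy}(b) give
\[
\norm{\varrho[z(s)]}_2^2=a^2e^{2s}\norm{\rho(t)}_2^2\le C_fe^{4S}\ln S .
\]
By Lemma~\ref{lem:split}(c), these scales contribute at most $C_fe^{-4S}\ln S$ to $W_1$.

\textit{Step 3: Exceptional times.}
We call $s\in[S,2S]$ \emph{exceptional} if $U_\tau(s)>S^{-1/2}$ for some $\tau\in\,]0,1]$. By the maximal inequality and \eqref{eps}, the set of exceptional times has measure at most $C_fS^{1/2}$. Moreover, $W[z]\le\LL(0)+1$ by \eqref{scaling} and Lemma~\ref{lem:energy}(a). Thus Lemma~\ref{lem:split}(a) and Lemma~\ref{lem:energy}(b) show that $W_1\le W_{\sqrt S}\le C_f\ln S$ at all times in $[S,2S]$. The exceptional times therefore contribute at most $C_fS^{-1/2}\ln S$ to the mean of $W_1$.

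\textit{Step 4: The remaining scales and times.}
Let $s$ not be exceptional. By Lemma~\ref{lem:single},
\[
|q(x,\ell)|\le\theta_*:=CS^{-1/44}\qquad\text{for all $x$ and all }\ell\le1,
\]
and $\theta_*\le\theta_0$ for large $S$. For each dyadic $\theta\le\theta_*$, we consider the pairs $(x,\ell)$ with $e^{-4S}\le\ell\le1$ and $\theta\le|q(x,\ell)|<2\theta$. They satisfy $n(B(x,\ell))\ge\theta$. We estimate their contribution to $\int q^2\dd\nu$ in three cases.

\textit{Case 1: $\ell>\theta^{5/4}$.} By \eqref{perscale}, these pairs contribute at most $C\theta\ln(1/\theta)$.

\textit{Case 2: $(x,\ell)$ is not $\theta$-isolated.} By Lemma~\ref{lem:pack}, these pairs contribute at most $C\theta^{1/2}\ln^2(1/\theta)$.

\textit{Case 3: $\ell\le\theta^{5/4}$ and $(x,\ell)$ is $\theta$-isolated.} We substitute $\ell=\tau\theta^{1/4}$, so that $e^{-4S}\le\tau\le\theta$ and $\mathrm d\ell/\ell=\mathrm d\tau/\tau$. By Lemma~\ref{lem:vitali}, the contribution of all $\theta$ together is at most $C\int_{e^{-4S}}^1U_\tau(s)\dd\tau/\tau$.

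The sum of the bounds in Cases 1 and 2 over all $\theta\le\theta_*$ does not exceed $C\theta_*^{1/2}\ln^2(1/\theta_*)\le CS^{-1/100}$. Together with Step 2, this shows that
\[
W_1[z(s)]\le C_fS^{-1/100}+C\int_{e^{-4S}}^1U_\tau(s)\frac{\mathrm d\tau}\tau .
\]
We have $\int_S^{2S}U_\tau(s)\dd s\le\varepsilon(S)$ for every $\tau\le1$, and $\int_{e^{-4S}}^1\mathrm d\tau/\tau=4S$. Hence the mean of the last term over $[S,2S]$ is at most $4C\varepsilon(S)$, where $C$ is an absolute constant. This completes the proof.
\end{proof}

\section{Dispersion of arbitrary solutions}\label{sec:main}

The normalization \eqref{normal} leaves the time unchanged and only affects the constants in front of the following estimates.

\subsection{Neutral plasmas}

\begin{theorem}[Decay of the field energy]\label{thm:neutral}
There is a constant $\gamma>0$, independent of the number of species, the masses, the charges and the initial data, such that every solution of \eqref{VP} with $Q=0$ satisfies
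\begin{equation}\label{decay}
\K(t)+\norm{E(t)}_2^2+\sum_i\norm{\rho_i(t)}_2^2\le C_f\big(\ln(2+t)\big)^{-\gamma}
\end{equation}
for all $t\ge0$. Moreover, for all $\varphi\in C^1_c(\R^2)$,
\begin{equation}\label{quasi}
\Big|\sum_ie_i\iint\varphi(v)f_i(t)\dd v\dd x\Big|\le C_f\big(\norm{\nabla\varphi}_2+\norm{\nabla\varphi}_\infty\big)\big(\ln(2+t)\big)^{-\gamma/2}.
\end{equation}
\end{theorem}

\begin{proof}
In this case $z=\xi$, the functional $\LL$ is non-negative and non-increasing, and $\varepsilon(S)=\LL(S)-\LL(3S)$. We choose $L=S^{1/4}$. Lemma~\ref{lem:split}(b) and Lemma~\ref{lem:energy}(b) give $W[\xi]\le W_L[\xi]+C_fS^{-1/2}$, and the mean of $\K$ over $[S,2S]$ is at most $\LL(0)/S$. Thus, for large $S$, Proposition~\ref{prop:key} yields
\[
\LL(3S)\le\frac1S\int_S^{2S}\LL\dd s\le C_*\big(\LL(S)-\LL(3S)\big)+C_fS^{-1/100}.
\]
With $\vartheta=C_*/(1+C_*)<1$, this implies that
\[
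\LL(3S)\le\vartheta\LL(S)+C_fS^{-1/100}.
\]
We fix $0<\gamma\le1/100$ with $3^\gamma\vartheta<1$. By iteration, $3^{j\gamma}\LL(3^j)$ is bounded in $j$, and by monotonicity, $\LL(s)\le C_f(1+s)^{-\gamma}$.

Since $Q=0$, Green's formula and \eqref{scaling} give
\[
4\pi W[\xi]=\norm{F[\xi]}_2^2=\norm{E}_2^2 .
\]
Together with Lemma~\ref{lem:cas}, this proves \eqref{decay}. The left-hand side of \eqref{quasi} equals $|\int\kappa\,\varphi(\xi+\eta)\dd\mu|$. Replacing $\xi+\eta$ by $\xi$ produces an error of at most $\norm{\nabla\varphi}_\infty\K^{1/2}$. Finally,
\[
\int\kappa\,\varphi(\xi)\dd\mu=-\frac1{2\pi}\int\nabla\varphi\cdot F[\xi]\dd x ,
\]
and so \eqref{quasi} follows from \eqref{decay}.
\end{proof}

\subsection{Plasmas with arbitrary total charge}

If $Q\neq0$, the field is not square integrable, and the plasma spreads over distances of order $t\sqrt{\ln t}$. The next theorem shows that no potential energy remains on smaller scales, and that the thermal energy still tends to zero.

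\begin{theorem}[Dispersion]\label{thm:general}
Every solution of \eqref{VP} satisfies
\[
\lim_{t\to\infty}\K(t)=0
\qquad\text{and}\qquad
\lim_{\delta\to0}\ \limsup_{t\to\infty}\ W_{\delta t\sqrt{\ln t}}\big(\rho(t)\big)=0 .
\]
In particular, as $t\to\infty$, we have $\norm{\rho_i(t)}_p\to0$ for all $i$ and $1<p\le2$, and $\norm{E(t)}_p\to0$ for $2<p<\infty$.
\end{theorem}

\begin{proof}
Fix $\delta\in\,]0,1[$, let $S$ be large, and put $L=\delta\sqrt S$. On $[S,2S]$ we consider
\[
\mathcal E(s)=\frac12\K(s)+W_L[z(s)] .
\]
By Lemma~\ref{lem:energy}(b), Proposition~\ref{prop:key} and \eqref{eps},
\begin{equation}\label{mean}
\limsup_{S\to\infty}\frac1S\int_S^{2S}\mathcal E\dd s\le C_f\,\delta^{1/11}.
\end{equation}
We claim that the oscillation of $\mathcal E$ on $[S,2S]$ tends to zero. By \eqref{split} and \eqref{scaling},
\[
\mathcal E(s)=\Big(\LL(s)+\frac{Q^2}4\ln s\Big)-\widetilde W_L[z(s)]+\frac{Q^2}2\ln\delta .
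\]
The term in parentheses converges by Lemma~\ref{lem:energy}(c). Since $k$ is Lipschitz continuous, we further have
\[
\big|\widetilde W_L[z(s)]-\widetilde W_L[z(S)]\big|
\le\frac CL\norm{z(s)-z(S)}_{L^2(\mu)}
\le\frac{C\sqrt{S\varepsilon(S)}}{\delta\sqrt S},
\]
which tends to zero by \eqref{eps}. This proves the claim.

As $z(S)=\xi(S)$, we conclude from \eqref{mean} that
\[
\limsup_{S\to\infty}\Big(\frac12\K(S)+W_{\delta\sqrt S}[\xi(S)]\Big)\le C_f\,\delta^{1/11}.
\]
Both terms are non-negative and $\delta$ is arbitrary. Since $W_L$ is non-decreasing in $L$, the two limits now follow from \eqref{scaling}. The assertion on $\rho_i$ is a consequence of Lemma~\ref{lem:cas} and the conservation of $\norm{\rho_i}_1$. The assertion on $E$ then follows from the Hardy--Littlewood--Sobolev inequality $\norm E_p\le C_p\norm\rho_{2p/(p+2)}$; see \cite[Chapter~V]{St}.
\end{proof}

We close with some comments on the scope of these results.

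\begin{remark}
\begin{enumerate}[label=$\mathrm{(\alph*)}$]
\item For a neutral plasma of ions and electrons, \eqref{quasi} says that the normalized velocity distributions of the two species approach each other, however different they are initially. This has no analogue for small solutions in three dimensions. There the time integral of the field is small \cite{BD}, so that the velocities hardly change.
\item If the magnetic field in the two and one-half dimensional system of \cite{KW} is set to zero, integration over the axial velocity gives a solution of \eqref{VP} in suitable units. Both theorems thus apply to that system. Without the external field, every plasma column disperses in the transverse directions.
\item We do not claim that the exponent $\gamma$ is optimal. Our method gives no pointwise decay of the density or the field. For $Q\neq0$, it gives no rate and does not identify the charge distribution on the scale $t\sqrt{\ln t}$.
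\end{enumerate}
\end{remark}

\end{document}
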